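# LOCAL RIGIDITY OF RE-ROOTING AND EXCHANGEABLE SPINES IN CONTINUUM RANDOM TREES

Claude

*Autonomous unpublished manuscript*

We compare the root of a self-similar Markov tree with a leaf sampled from its mass measure. Under a nonlattice and a first moment assumption, we prove a dichotomy. Either arbitrarily small neighbourhoods of the two points have mutually singular laws, or the tree is a stable tree, up to a random dilation and a change of measure. For self-similar fragmentation trees no assumption is needed. We also prove, without any Markov or scaling hypothesis, that a continuum random tree has an exchangeable spinal decomposition if and only if it is a mixture of inhomogeneous continuum random trees. Together, these results determine which self-similar Markov trees are invariant under uniform re-rooting.

**1. Introduction.** Pick a leaf $L$ of a rooted real tree according to its mass measure. The tree then consists of a segment joining the root to $L$, the *spine*, and countably many *bushes* grafted on it. Moving the root to $L$ amounts to reading the spine backwards. Haas, Pitman and Winkel [18] showed that, among self-similar fragmentation trees, only the stable trees are invariant in law under this operation.

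This paper answers three questions raised by their theorem. The first is whether the root of a nonstable tree can be told apart from a typical leaf by looking at a single realization. The second is what happens in the much larger class of self-similar Markov trees of Bertoin, Curien and Riera [7], where branching is driven by a label that need not be a function of the tree. The third is which trees have the underlying symmetry when self-similarity is dropped altogether. The proof in [18] rests on the Markov branching property of the sampled combinatorial shapes, which is not available in these settings.

Sections 1.1 and 1.2 fix the framework, and Section 1.3 describes the results.

1.1. *Continuum trees and their spines.* Our trees are complete separable real trees $T$ with a root $\rho$ and a finite measure $\mu$ of total mass $M>0$, considered up to isometries that preserve root and measure. Parts carrying no mass are discarded, so that $T$ is spanned by $\rho$ and the support of $\mu$. We call $T$ a *continuum tree* if $\rho$ is a leaf and $\mu$ is nonatomic and carried by leaves.

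Let $L_0=\rho$, and let $L=L_1,L_2,\dots$ be sampled independently from $\mu/M$. The *reduced tree* $R_n$ is the subtree spanned by $L_0,\dots,L_n$. It has a *shape*, which is a combinatorial tree with leaves $0,\dots,n$ and internal degrees at least 3, and positive edge lengths with sum $\ell_n$. The laws of the pairs $(M,R_n)$ determine the law of $T$; see [3, 15].

Let $H$ be the length of the spine. The union of all subtrees branching off at one point of the spine is a bush, rooted at that point. If the bushes $B_i$ are attached at distances $t_i$ from $\rho$, we set
$$\Xi=\sum_i\delta_{(t_i,B_i)},\qquad \Xi^{\leftarrow}=\sum_i\delta_{(H-t_i,B_i)}.$$
We write $T^{[L]}$ for the tree re-rooted at $L$. A random tree is *invariant under uniform re-rooting* if $(H,\Xi)$ and $(H,\Xi^{\leftarrow})$ have the same law. Biasing the law of $T$ by a positive function of $M$ does not affect this property.

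For $\beta\in(1,2]$ and $\psi(u)=Ku^\beta$ with $K>0$, let $N_\psi$ be the excursion measure of the Lévy tree with branching mechanism $\psi$ [12]. A *$\beta$-stable tree* is a tree with law $N_\psi(\,\cdot\mid M=1)$ for some $K$. The case $\beta=2$ is the Brownian continuum random tree (CRT). Stable trees are invariant under uniform re-rooting [2, 12, 13, 18].

1.2. *Self-similar Markov trees.* A self-similar Markov tree [7] is a compact random real tree carrying a label function. Given the labels at some height, the subtrees above that height are independent rescaled copies of the whole tree. A label $x$ corresponds to distances multiplied by $x^\alpha$, where $\alpha>0$. We assume the Cramér condition of [7]. It provides a root $\omega$ of the cumulant function $\kappa$ and a *harmonic measure* $\mu$ on the leaves, which scales like $x^\omega$.

We forget the labels and put $d=\omega/\alpha$. The *dilation* $D_c$ multiplies distances by $c$ and masses by $c^d$. It acts on point measures by $(t,B)\mapsto(ct,D_cB)$. We write $\bar T=D_{M^{-1/d}}T$ for the tree rescaled to unit mass.

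Let $Q$ be the law of the tree with initial label 1, restricted to $\{M>0\}$, with $\mu$ normalized so that $Q[M]=1$. Then
$$P(dT,dL)=Q(dT)\,\mu(dL)$$
is a probability measure. Apart from compactness, the only property we use is the spinal decomposition of [7], in the following form.

**(SD)** Under $P$ there are a Lévy process $\xi$ drifting to $-\infty$ and a Poisson measure $\Xi^0=\sum_i\delta_{(s_i,b_i)}$ of times and bushes, with intensity $ds\otimes\pi$. They have jointly stationary independent increments. With $A_s=\int_0^se^{\xi_u}du$, we have
$$H=A_\infty,\qquad \Xi=\sum_i\delta_{(A_{s_i},\,D_{\exp(\xi_{s_i-})}b_i)}.\tag{1}$$

Here $e^{\xi/\alpha}$ is the label along the spine, and $\xi$ has Laplace exponent $q\mapsto\kappa(\omega+\alpha q)$. We regard $P$ as the law of $(\xi,\Xi^0)$, with filtration $(\mathcal F_s)$. The mass above height $A_s$ is $e^{d\xi_s}$ times a copy of $M$, so $\mu$ has no atoms and $T$ is a continuum tree. Our general results assume the following.

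**(A)** The process $\xi$ is nonlattice and has finite mean $-m<0$.

The self-similar fragmentation CRTs of [17, 18], with index $a<0$ and dislocation measure $\nu$, satisfy (SD) with $\alpha=-a$, $\omega=1$ and $M=1$. In that case $e^{d\xi}$ is the mass of the tagged fragment; see [6] and [18], Section 2.

1.3. *Contents and organization of the paper.* Section 2 shows that stable excursion measures are characterized by having a self-similar Poisson spine. Section 3 contains the first main result (Theorem 2). If the neighbourhoods of the root and of a typical leaf can be made to agree with positive probability, then the rescaled tree $\bar T$ is stable after biasing by a power of $M$. The hypothesis is local and concerns null sets only, yet it determines the tree globally. For fragmentation trees, this strengthens the noninvariance proved in [18] to mutual singularity (Corollary 3).

Section 4 contains the second main result (Theorem 5). The trees whose bushes are exchangeable along the spine are exactly the mixtures of the inhomogeneous continuum random trees (ICRTs) of Aldous, Camarri and Pitman [4, 11]. In particular, up to a random scale factor, the Brownian CRT is the only binary one. Section 5 combines the two results to classify the self-similar Markov trees that are invariant under uniform re-rooting (Theorem 8).

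Several ingredients have precedents. Weill [22] characterized Lévy trees by a regenerative property, and Duquesne and Le Gall [12] found their Poisson spine. Haas [16] obtained Poisson limits near the root of fragmentation trees under regular variation. The biasing by $1/H$ in Lemma 4 comes from the entrance laws of Bertoin and Yor [8]. The coding in Section 4.2 is the line-breaking construction of [4], and the Poisson limit used there is of the kind proved in [10, 11]. Wang [21] showed that stable trees are mixtures of ICRTs. For de Finetti theorems on trees that assume only exchangeability of the leaf labels, see [14].

**2. Trees with a Poisson spine.** Let $N$ be a measure on continuum trees. We say that $N$ has a *Poisson spine* with parameters $(m,\varpi)$ if, under $N(dT)\mu(dL)$, the length $H$ is distributed as $m\,dh$ and, given $H$, the measure $\Xi$ is Poisson on $(0,H)$ with intensity $dt\otimes\varpi$. We then put
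$$\Phi(\lambda)=\varpi[1-e^{-\lambda M}].$$
By [12], Section 4.3, the measure $N_\psi$ has a Poisson spine with $m=1$ and
$$\Phi(\lambda)=\psi'(\psi^{-1}(\lambda))=\beta K^{1/\beta}\lambda^{1-1/\beta}.$$

PROPOSITION 1. *Suppose that $N$ has a Poisson spine with $\Phi(\lambda)=C\lambda^\gamma$, where $C,\gamma>0$. Then $\gamma\le1/2$ and $N=mN_\psi$, where $\beta=1/(1-\gamma)$ and $\beta K^{1/\beta}=C$.*

PROOF. Fix $\lambda>0$. Let $\mathcal N_n$ be the image under $R_n$ of the measure $e^{-\lambda M}N(dT)\mu(dL_1)\cdots\mu(dL_n)$. It is finite, because $N[Me^{-\lambda M}]=m/\Phi(\lambda)$ for every $\lambda>0$.

Describe $R_n$ by the lengths $h_0,\dots,h_j$ of the edges on the path from leaf 0 to leaf 1, and by the reduced bushes $B_1,\dots,B_j$ along this path. Let $S_1,\dots,S_j$ be their sets of leaves. The Mecke formula gives
$$\mathcal N_n=m\,e^{-\Phi(\lambda)(h_0+\dots+h_j)}\,dh_0\cdots dh_j\prod_{i=1}^j\varpi_{S_i}(dB_i),\tag{2}$$
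where $\varpi_S$ is the image of $e^{-\lambda M}\varpi(db)\,\mu^{\otimes S}$ under reduction. So $\mathcal N_n$ is symmetric in the leaves 0 and 1. It is also symmetric in $1,\dots,n$. Hence (2) holds along the path between any two leaves.

We claim that there are constants $w_k=w_k(\lambda)\ge0$, $k\ge3$, such that on every shape
$$\mathcal N_n=m\,e^{-\Phi(\lambda)\ell_n}\prod_{v}w_{\deg v}\prod_e dh_e,\tag{3}$$
where $v$ runs over internal vertices and $e$ over edges.

For $n=1$ this is (2). For a star with $k\ge3$ legs, (2) shows that each leg is exponentially distributed and independent of the others. This gives (3) and defines $w_k$.

Any other shape has a path between two leaves with $j\ge2$ internal vertices. The tree formed by this path and the single bush $B_i$ has fewer leaves, so it satisfies (3) by induction. Comparison with (2) shows that $\varpi_{S_i}$ has the product form (3) without the factor $m$, the root of $B_i$ being counted with its degree in the whole tree. Substituting in (2) proves the claim.

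Differentiating in $-\lambda$ amounts to sampling one more leaf. For $n=1$ this gives $-(1/\Phi)'=w_3/\Phi^3$. The star with $k$ legs has total mass $mw_k/\Phi^k$, and a further leaf is attached either at its centre or inside one of its legs. Therefore
$$-\Big(\frac{w_k}{\Phi^k}\Big)'=\frac{w_{k+1}}{\Phi^{k+1}}+\frac{k\,w_kw_3}{\Phi^{k+2}}.$$
These identities simplify to
$$w_3=\Phi\Phi',\qquad w_{k+1}=-\Phi w_k'\quad(k\ge3).$$
In particular $w_4=C^3\gamma(1-2\gamma)\lambda^{3\gamma-2}$, and $w_4\ge0$ forces $\gamma\le1/2$.

Moreover, $m$ and $\Phi$ determine all the measures $\mathcal N_n$ for all $\lambda$. By Laplace inversion they determine the joint distributions of $(M,R_n)$, and hence $N$. The measure $mN_\psi$ has a Poisson spine with the same $m$ and $\Phi$. □

**3. The root and a typical leaf.** We now return to self-similar Markov trees.

DEFINITION 1. The root is *hidden* if one can couple two pointed trees $(T,L)$ and $(T',L')$, each with law $P$, and a random variable $c>0$, so that the following holds with positive probability. Some ball of positive radius around $\rho$ in $T$ is mapped onto a ball around $L'$ in $D_cT'$ by a measure-preserving isometry that sends $\rho$ to $L'$.

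Two laws that are not mutually singular can be coupled to agree with positive probability. So if the root is not hidden, the laws of $\bar T$ and $\bar T^{[L]}$ are mutually singular. So are the laws of the balls of radius $r$ around $\rho$ and around $L$, for every $r>0$.

THEOREM 2. *For a self-similar Markov tree satisfying* (A), *the following are equivalent:*

(i) *the root is hidden;*

(ii) *the laws of $\bar T$ and $\bar T^{[L]}$ are mutually absolutely continuous;*

(iii) *$d=\beta/(\beta-1)$ for some $\beta\in(1,2]$, and $\bar T$ is a $\beta$-stable tree under the probability measure proportional to $M^{1/\beta}\,Q$.*

COROLLARY 3. *Let $T$ be any self-similar fragmentation CRT that is not a stable tree. Then its root is not hidden. In particular, the laws of $T$ and $T^{[L]}$ are mutually singular.*

The idea of the proof is that the two ends of the spine look different for structural reasons. Near the root the label is almost constant, so the bushes are almost Poisson. Near the leaf one sees rescaled copies of the whole tree. If the two pictures agree, the whole tree must have a Poisson spine.

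3.1. *The tree near a typical leaf.* For $0<h\le H$, let $\Theta_h$ be the restriction of $D_{1/h}\Xi^{\leftarrow}$ to positions in $(0,1)$.

LEMMA 4. *Assume* (A). *Then $P[1/H]=m$, so that*
$$P^*[F]=m^{-1}P[F(\Theta_H)/H]$$
*defines a probability measure. Let $F$ be bounded and measurable, let $w\ge0$ be continuous with compact support and integral 1, and put*
$$W_r=\int_0^Hw\big(\log(h/r)\big)F(\Theta_h)\,\frac{dh}h.$$
*Then $P'[W_r]\to P^*[F]$ as $r\to0$, for every probability measure $P'\ll P$.*

PROOF. Put $I_s=e^{-\xi_s}(H-A_s)$. By (1), the pair $(I_s,\Theta_{H-A_s})$ is the pair $(H,\Theta_H)$ computed from the increments after time $s$. It is therefore stationary and ergodic in $s$, and independent of $\mathcal F_s$. We have
$$\int_0^s\frac{du}{I_u}=\log\frac H{H-A_s}=\log H-\xi_s-\log I_s.$$
Divide by $s$ and let $s\to\infty$. The left side tends to $P[1/H]$ by the ergodic theorem, and the right side tends to $m$ in probability.

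The substitution $h=H-A_s$ gives
$$W_r=\int_0^\infty w(\xi_s+\log I_s-\log r)\,F(\Theta_{H-A_s})\,\frac{ds}{I_s}.$$
Fix $s_0$. The part of this integral over $[0,s_0]$ is bounded by $\|F\|_\infty$ and vanishes for small $r$. The rest has conditional expectation, given $\mathcal F_{s_0}$,
$$\int U(dy)\,g(\xi_{s_0}+y-\log r),\qquad g(z)=P\big[w(z+\log H)F(\Theta_H)/H\big],$$
where $U$ is the potential measure of $\xi$.

The function $g$ is continuous, and $\sum_{k\in\mathbb Z}\sup_{[k,k+1]}|g|<\infty$ because $P[1/H]<\infty$. So $g$ is directly Riemann integrable. By the renewal theorem for nonlattice Lévy processes with finite nonzero mean ([5], Chapter I), the last integral tends to $m^{-1}\int g=P^*[F]$.

This proves the lemma when $dP'/dP$ is $\mathcal F_{s_0}$-measurable. Such densities are dense in $L^1$ as $s_0$ varies, and $|W_r|\le\|F\|_\infty$. The general case follows. □

3.2. *Comparison with the root and proof of Theorem 2.* Suppose that (iii) holds. Stable trees are invariant under re-rooting, so the laws of $\bar T$ and $\bar T^{[L]}$ are both equivalent to the stable law. This is (ii), and (ii) implies (i) by coupling. We now assume (i) and prove (iii).

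*Step 1: test functions.* Identify a bush $B$ with the pair $(u,\bar B)$, where $u$ is its mass. Dilations leave $\bar B$ unchanged. Let $\mathcal C$ be the class of bounded measurable functions $\varphi(t,u,\bar B)\ge0$ that vanish for $(t,u)$ outside a compact subset of $(0,1)\times(0,\infty)$ and are continuous in $(t,u)$, uniformly in $\bar B$. Laplace functionals on $\mathcal C$ determine the law of a point measure on these coordinates. Set
$$\mathcal L(\varphi)=P^*\big[e^{-\langle\Theta,\varphi\rangle}\big].$$

Let $\varphi^+_\varepsilon$ and $\varphi^-_\varepsilon$ be the supremum and infimum of $\varphi$ when $\log t$ and $\log u$ are each changed by at most $\varepsilon$. For small $\varepsilon$ these functions belong to $\mathcal C$. Only finitely many bushes have mass above a given positive level, so $\mathcal L(\varphi_\varepsilon^\pm)\to\mathcal L(\varphi)$ as $\varepsilon\to0$.

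*Step 2: Poisson approximation.* Let $\Theta^0_r$ be the restriction of $D_{1/r}\Xi^0$ to $(0,1)$. We show that
$$P\big[e^{-\langle\Theta^0_r,\varphi\rangle}\big]\longrightarrow\mathcal L(\varphi)\qquad\text{as }r\to0,\quad\varphi\in\mathcal C.\tag{4}$$

Take the coupling of Definition 1, and extend it to include the data (SD) of both trees. Two arcs issuing from a leaf share an initial segment. Also, by compactness, the bushes attached close enough to an end of the spine lie inside any given ball around that end. So on the event of Definition 1, the measures $\Xi$ and $D_c\Xi'^{\leftarrow}$ coincide on some interval $(0,t_0)$.

Fix a small $\delta>0$. Choose a constant $c_0$ such that the intersection $E$ of this event with $\{|\log(c/c_0)|\le\delta\}$ has positive probability. Conditionally on $E$, the data of each tree have a law that is absolutely continuous with respect to $P$.

As $s\to0$ we have $\xi_s\to0$ and $A_s/s\to1$. So by (1), near position 0, corresponding atoms of $\Xi$ and $\Xi^0$ have the same $\bar B$, and their coordinates $\log t$ and $\log u$ differ by at most $\delta$. On $E$ we also have, near 0,
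$$D_{1/r}\Xi=D_{ch/r}\,D_{1/h}\Xi'^{\leftarrow}.$$
Put $\varepsilon=(2d+3)\delta$. It follows that on $E$, for all sufficiently small $r$ and all $h$ with $|\log(hc_0/r)|\le\delta$,
$$\langle\Theta'_h,\varphi_\varepsilon^-\rangle\le\langle\Theta^0_r,\varphi\rangle\le\langle\Theta'_h,\varphi_\varepsilon^+\rangle.$$

Take negative exponentials and average over $h$ with a weight $w$ supported in $[-\delta,\delta]$. Lemma 4, applied to $T'$ at scale $r/c_0$, shows that all limit points of
$$\mathbb E\big[e^{-\langle\Theta^0_r,\varphi\rangle}\,\big|\,E\big]$$
lie between $\mathcal L(\varphi^+_\varepsilon)$ and $\mathcal L(\varphi^-_\varepsilon)$.

The conditioning on $E$ can be removed. Indeed $\Theta^0_r$ is $\mathcal F_r$-measurable and $\mathcal F_{0+}$ is trivial. By reverse martingale convergence, the conditional expectation given $\mathcal F_r$ of any probability density tends to 1 in $L^1$. Letting $\delta\to0$ now gives (4).

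*Step 3: the spine is Poisson.* Each $\Theta^0_r$ is a Poisson measure that is homogeneous in $t$. By (4), $\mathcal L$ is therefore multiplicative over functions with disjoint supports in $t$, and invariant under translations in $t$. So under $P^*$ the measure $\Theta$ has stationary independent increments. It has at most one atom at each position. Hence it is Poisson ([19], Chapter 12), with an intensity of the form $dt\otimes\varpi$.

For $c>1$ we have $\langle\Theta_r^0,\varphi\circ D_c\rangle=\langle\Theta^0_{r/c},\varphi\rangle$. So (4) also gives $\mathcal L(\varphi\circ D_c)=\mathcal L(\varphi)$, that is,
$$D_c\varpi=c\,\varpi.\tag{5}$$
Thus $\Phi(c^d\lambda)=c\,\Phi(\lambda)$ and $\Phi(\lambda)=C\lambda^{1/d}$. Here $0<C<\infty$, since the total mass of the bushes is positive and finite.

*Step 4: identification.* Define
$$N=\int_0^\infty(D_cQ)\,c^{-d}\,dc.$$
Then $N(dT)\mu(dL)=\int_0^\infty D_cP\,dc$. The substitution $c=h/H$ shows that the integral of a function $F(H,\Xi^{\leftarrow})$ under this measure is
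$$\int_0^\infty P\big[H^{-1}F(h,D_h\Theta_H)\big]\,dh=m\int_0^\infty P^*\big[F(h,D_h\Theta)\big]\,dh.$$
By (5), $D_h\Theta$ is Poisson on $(0,h)$ with intensity $dt\otimes\varpi$. So $N$ has a Poisson spine. Proposition 1 gives $1/d=1-1/\beta$ for some $\beta\in(1,2]$, and $N=mN_\psi$.

Finally, the substitution $u=c^dM$ gives
$$N[G(\bar T)f(M)]=\frac1d\,Q\big[M^{1/\beta}G(\bar T)\big]\int_0^\infty f(u)\,u^{-1-1/\beta}\,du.$$
Under $N_\psi$, the tree $\bar T$ is $\beta$-stable and independent of $M$. This proves (iii). □

3.3. *Fragmentation trees and proof of Corollary 3.* If $\nu$ is finite, a neighbourhood of $\rho$ is a bare segment, whereas bushes accumulate at $L$. So the root is not hidden.

If $\nu$ is infinite, then $\xi$ is nonlattice. If it also has finite mean, Theorem 2 applies, and since $M=1$, condition (iii) says that $T$ is stable.

It remains to treat the case where the subordinator $\eta=-d\xi$ has infinite mean. We show that the ratio of the mass of a bush to its distance from the endpoint is bounded near $\rho$ and unbounded near $L$. Both properties are preserved by dilations, so the root is not hidden.

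We have $\pi[M]<\infty$, so only finitely many atoms of $\Xi^0$ satisfy $M(b_i)>s_i$. By (1), the ratio is bounded near $\rho$.

For the other end we use a theorem of Kesten [20]: positive i.i.d. variables with infinite mean satisfy $\limsup_n Y_n/(Y_1+\dots+Y_{n-1})=\infty$ almost surely. Apply it to the jumps of $\eta$ larger than 1. The other jumps contribute $O(n)$ up to the time of the $n$th large one. So there are stopping times $\tau_j\to\infty$ at which $\eta$ jumps by more than 1 and $\eta_{\tau_j}\ge2d\,\eta_{\tau_j-}$.

The bush created at time $\tau_j$ has mass at least $\frac12e^{-\eta_{\tau_j-}}$. Its distance from $L$ is
$$e^{-\eta_{\tau_j}/d}I_{\tau_j}\le e^{-2\eta_{\tau_j-}}I_{\tau_j}.$$
Each $I_{\tau_j}$ has the law of $H$. The ratios therefore tend to infinity in probability, and so they are almost surely unbounded. □

**4. Exchangeable spines.** In this section $T$ is an arbitrary random continuum tree of mass 1. It need not be compact, Markovian or self-similar.

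We recall the ICRT [4, 9, 11]. Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy
$$0<\sigma^2:=\sum_{i\ge0}\theta_i^2<\infty,\qquad\text{and}\qquad\theta_0>0\ \text{ or }\ \sum_{i\ge1}\theta_i=\infty.\tag{6}$$
We do not require $\sigma=1$, so $\theta$ includes a scale factor. Form a family of disjoint subsets of $(0,\infty)$, called *blocks*, from the following independent ingredients:

- the pairs $\{x,y\}$ of a Poisson process with intensity $\theta_0^2\,dx\,dy$ on $\{x<y\}$;
- for each $i\ge1$ with $\theta_i>0$, the set of points of a Poisson process of rate $\theta_i$.

List the points that are not least in their block as $\ell_1<\ell_2<\cdots$. Start from the segment $[0,\ell_1]$, and glue each segment $(\ell_j,\ell_{j+1}]$ at the least point of the block containing $\ell_j$. The ICRT with parameter $\theta$ is the continuum tree whose reduced trees $R_n$ are distributed as the unions of the first $n$ segments. By the law of large numbers for the block sizes, $\theta$ is almost surely a function $\theta(T)$ of the tree.

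For $h\ge0$, let $J_h$ move each atom of $\Xi$ with position $t>h$ to position $h+H-t$. This cuts off the subtree above height $h$ that contains $L$, re-roots it at $L$, and glues it back.

THEOREM 5. *For a random continuum tree of mass 1, the following are equivalent:*

(i) *the spine is exchangeable, that is, given $H$ and the collection of bushes, their positions are independent and uniform on $(0,H)$;*

(ii) *the law of $(H,\Xi)$ is invariant under $J_h$ for every $h\ge0$;*

(iii) *$T$ is a mixture of ICRTs.*

REMARK. Consider a family of tree laws indexed by an arbitrary space of types, such that the subtrees above any height are conditionally independent members of the family. If every member is invariant under uniform re-rooting, then (ii) holds. So every member, normalized to unit mass, is a mixture of ICRTs. Note also that each $\theta_i>0$ with $i\ge1$ produces a vertex of infinite degree. A binary tree satisfying (i) is therefore a Brownian CRT with an independent random scale factor.

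4.1. *Reduced trees.* Say that $T$ has property (U) if the following holds for every $n$. Given $\ell_n$ and the multiset of internal degrees of $R_n$, the shape of $R_n$ is uniform among the shapes with these degrees, and given also the shape, the edge lengths are uniform on the simplex with sum $\ell_n$.

LEMMA 6. *Conditions* (i) *and* (ii) *of Theorem 5 are both equivalent to* (U).

PROOF. Clearly (i) implies (ii). Assume (ii) and condition on $H$. The conditional law is invariant under $J_h$ for all rational $h$. It is then invariant for all $h$, because the position of each atom of $J_h\Xi$ is right-continuous in $h$.

No fixed position $t$ carries a bush with positive probability. Otherwise, for some $\varepsilon>0$, all positions $h+H-t$ with $h<t$ would carry a bush of mass greater than $\varepsilon$ with the same positive probability. This is impossible, as there are at most $1/\varepsilon$ such bushes.

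Now $J_aJ_{a+H-b}J_a$ reverses the interval $(a,b)$, and three reversals exchange two adjacent intervals. So the law of $\Xi$ is invariant under permutations of the dyadic subintervals of $(0,H)$ of any given order. The bushes of mass greater than $\varepsilon$ eventually lie in distinct subintervals, and (i) follows.

Next assume (i). Then the law of $R_n$ is symmetric in the leaves 0 and 1, hence in all its leaves. So along the path between any two leaves, the order of the bushes and the edge lengths are uniform, given the length of the path and the bushes themselves.

Any two edges lie on such a path. Their lengths are therefore uniform given their sum, the shape and the other lengths. It follows that the moments
$$\mathbb E\Big[\prod_e\frac{h_e^{k_e}}{k_e!}\ \Big|\ \text{shape},\ \ell_n\Big]$$
depend only on $\sum_ek_e$. This characterizes the uniform law on the simplex.

Let $v,v'$ be adjacent internal vertices. Swapping their bushes along a path through both has the same effect as exchanging the two subtrees through which the path enters and leaves. So, given $\ell_n$, two shapes are equally likely if they differ by exchanging a subtree hanging at $v$ with one hanging at $v'$.

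These exchanges connect all shapes with given degrees. Indeed, take a path $v_1,\dots,v_k$ of internal vertices. A subtree off this path that contains an internal vertex can be carried to $v_k$ by successive exchanges, since every $v_i$ has a subtree off the path. The path can then be prolonged. Eventually all internal vertices lie on one path. Permuting bushes then puts their degrees in any order, and exchanging leaves produces any labelling. This proves (U).

Conversely, assume (U) and fix $k$. For every $n\ge k$, the positions of the distinct bushes containing $L_2,\dots,L_k$ are independent and uniform, given $H$ and the reduced bushes of $R_n$. Every bush has positive mass, so it is recovered from the samples as $n\to\infty$. Letting $n\to\infty$ and then $k\to\infty$ gives (i). □

4.2. *Line-breaking and proof of Theorem 5.* For any continuum tree, lay the successive branches $R_j\setminus R_{j-1}$ end to end along $(0,\infty)$. To each internal vertex $v$ of $R_n$ attach a block, consisting of the location of $v$ and of those $\ell_j$, $j<n$, for which branch $j+1$ is glued at $v$. This block has $\deg v-1$ points.

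This inverts the gluing described above. It is a bijection between reduced trees $R_n$ of length $\ell_n$ and families of disjoint subsets of $(0,\ell_n)$ with sizes $n_i\ge2$ and $\sum_i(n_i-1)=n-1$. The edge lengths are the spacings of the points. Hence (U) is equivalent to the following property.

**(U′)** For every $n$, given $\ell_n$ and the block sizes $n_1\ge n_2\ge\cdots$, the points of the blocks are independent and uniform on $(0,\ell_n)$.

The Poisson processes that define the ICRT are homogeneous. The likelihood of a configuration up to $\ell_n$ therefore depends only on $\ell_n$ and the block sizes. So ICRTs and their mixtures satisfy (U′), and (iii) implies (i).

For the converse, let $\Gamma_t$ be the family of those traces of blocks on $(0,t]$ that have at least two points.

LEMMA 7. *Consider blocks of deterministic sizes $n_1\ge n_2\ge\cdots$, with independent uniform points on $(0,\ell)$, along a sequence with $\ell\to\infty$. Put $\hat\sigma^2=\sum_in_i(n_i-1)/\ell^2$, and fix $t>0$.*

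(a) *If $\hat\sigma\to\infty$, then $\mathbb P(\Gamma_t=\varnothing)\to0$.*

(b) *If $\hat\sigma\to\sigma<\infty$ and $n_i/\ell\to\theta_i$ for each $i$, then $\Gamma_t$ converges in law to its counterpart in the Poisson construction, with $\theta_0^2=\sigma^2-\sum_{i\ge1}\theta_i^2$.*

PROOF. The blocks are independent, and block $i$ has a binomial$(n_i,t/\ell)$ number of points in $(0,t]$. The probability $p_i$ that it has at least two is comparable to $\min(1,n_i(n_i-1)t^2/\ell^2)$. If $\hat\sigma\to\infty$, then along subsequences either $\sum_ip_i\to\infty$, or $n_1/\ell\to\infty$ and $p_1\to1$. This proves (a).

For (b), each fixed block converges to a Poisson process of rate $\theta_i$. Let $k\to\infty$ so slowly that the first $k$ blocks contribute $\sum_{i\ge1}\theta_i^2+o(1)$ to $\hat\sigma^2$, and so that their traces still converge jointly. For $i>k$ we have $n_i/\ell\to0$ uniformly. So $\sum_{i>k}p_i\to\theta_0^2t^2/2$, and the probability that one of these blocks has three points in $(0,t]$ tends to 0. By the law of rare events, they contribute a Poisson process of uniform pairs with the stated intensity. □

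PROOF OF THEOREM 5. By Lemma 6 it remains to show that (U′) implies (iii).

The blocks of $R_n$ contain at least $(n-1)/2$ disjoint pairs, each pair lying within one block. If one of these pairs lies in $(0,\varepsilon\ell_n]$, then $\ell_1\le\varepsilon\ell_n$. Hence
$$\mathbb P(\ell_1>\varepsilon\ell_n)\le(1-\varepsilon^2)^{(n-1)/2}.$$
Since $\ell_1>0$, this shows that $\ell_n\to\infty$ almost surely.

On $\{\ell_n>t\}$, the family $\Gamma_t$ is determined by $R_n$, and it is empty exactly when $\ell_1>t$. Let $\hat\sigma_n$ be computed from $R_n$. If the sequence $(\hat\sigma_n)$ were not tight, Lemma 7(a) would bound $\mathbb P(\ell_1\le t)$ below uniformly in $t>0$, which is impossible.

So, along a subsequence, $(\hat\sigma_n,n_1/\ell_n,n_2/\ell_n,\dots)$ converges in law for the product topology. By (U′) and Lemma 7(b), the whole family of blocks is a mixture of Poisson constructions, with the limit as mixing law.

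Finally we check (6). We have $\sigma>0$ almost surely because $\ell_1<\infty$. If $\theta_0=0$ and $\sum_i\theta_i<\infty$, then every gap $\ell_{n+1}-\ell_n$ stochastically dominates an exponential variable of rate $\sum_i\theta_i$. But this gap is the distance from $L_{n+1}$ to $R_n$, which tends to 0 in probability because $T$ is separable. So such parameters have probability zero. □

**5. Invariance under uniform re-rooting.** We can now describe the self-similar Markov trees that are exactly invariant.

THEOREM 8. *A self-similar Markov tree satisfying* (A) *is invariant under uniform re-rooting if and only if both of the following hold:*

(a) *it satisfies condition* (iii) *of Theorem 2;*

(b) *$M$ and $\bar T$ are conditionally independent given the ICRT parameter $\theta(\bar T)$.*

*In particular, a binary one is invariant if and only if $d=2$ and it is a Brownian CRT dilated by an independent random factor.*

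PROOF. Suppose that the tree is invariant. Then its root is hidden, and Theorem 2 gives (a).

Apply the strong Markov property in (SD) at the time $s$ when $A_s=h$. On $\{H>h\}$, given the spine and bushes up to height $h$, the remainder is a dilated copy of the pointed tree. Its law is invariant under reversal. So $P$ is invariant under $J_h$.

Since $J_h$ preserves $M$, the same is true given $M$, first for rational $h$ and then for all $h$ by right-continuity. By Theorem 5, the conditional law of $\bar T$ given $M$ is a mixture of ICRTs. So given $(M,\theta(\bar T))$, the tree $\bar T$ is an ICRT with parameter $\theta(\bar T)$. This proves (b).

The same argument applies to a stable tree, which is an invariant fragmentation tree. It shows that a stable tree given its parameter is an ICRT, in agreement with [21].

Now assume (a) and (b). Biasing by a power of $M$ does not change conditional laws given $M$. So the conditional law of $\bar T$ given $(M,\theta(\bar T))$ is that of a stable tree given its parameter. Thus $\bar T$ given $M$ is a mixture of ICRTs, and Theorem 5 shows that it is invariant.

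A stable tree is binary only for $\beta=2$. In that case $\theta(\bar T)$ is deterministic, which gives the last assertion. □

REMARKS. I. The three possible behaviours all occur.

- The tree of Aïdékon and Da Silva [1], described as a self-similar Markov tree in [7], is a Brownian CRT with an independent random mass. It is invariant, although it is not a fragmentation tree.
- The Brownian tree conditioned to have height 1 is also a self-similar Markov tree [7]. It satisfies (a), so its root is hidden. It is not invariant, because $M$ is a nonconstant function of $\bar T$.
- Under (A), the root is never hidden when $d<2$, or when the tree is binary and $d\ne2$.

II. Outside the fragmentation case, Theorems 2 and 8 do not cover lattice $\xi$ or infinite mean. They also concern the measured tree only. We have not determined all the labellings that turn a stable tree into a self-similar Markov tree.
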